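\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\title{The Lattices of a Cubic Fourfold with an Involution: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquand described the algebraic and transcendental lattices of a general
cubic fourfold with an involution, together with the planes or cubic scrolls
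that span the algebraic part. We give a short proof of this theorem for all
three types of involution. One computation on the Fermat cubic shows that the
primitive algebraic lattice is twice an integral lattice of odd determinant,
and this replaces the earlier saturation arguments. In the symplectic case we
write down the scrolls explicitly, starting from the exceptional curves of a
del Pezzo surface of degree one. We use neither the Torelli theorem, nor the
image of the period map, nor the Leech lattice.
\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a smooth complex cubic fourfold $X\subset\bP^5$ is
recorded by its algebraic lattice $A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$, the
primitive part $A(X)_{prim}$, and the transcendental lattice
$T(X)=A(X)^\perp$. For example, they determine the Hassett divisors on which
$X$ lies \cite{Has}. Automorphisms are a natural source of large algebraic
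lattices. Those of prime order are listed in \cite{GL}. The corresponding
lattices were found in \cite{LPZ,LZ,Mar} for involutions, and in
\cite{LZ,BG,BGM} for odd primes.

This paper gives a simpler proof of the result for involutions,
\cite[Theorem 1.1]{Mar}. An involution of $X$ has one of three types
$\phi_1,\phi_2,\phi_3$, where the fixed locus of $\phi_i$ in $\bP^5$ consists
of two linear spaces of codimensions $i$ and $6-i$. As in \cite{Mar}, we call
$X$ \emph{general} if it has no algebraic classes beyond those forced by the
involution (Definition \ref{general}). This holds for a very general member of
each family.

One lattice in the statement needs to be introduced. Take orthogonal vectors
$e_1,\dots,e_9,\delta$ with $e_j^2=2$ and $\delta^2=24$. The integral
combinations of the $e_j$ with even coefficient sum form the lattice $D_9(2)$.
We set
\begin{equation}\label{defM}
M_0=D_9(2)\oplus\bZ\delta,\qquad
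M=M_0+\bZ\left(\frac{e_1+\dots+e_9}{2}+\frac{\delta}{4}\right).
\end{equation}

\begin{theorem}\label{main}
The lattices of a general cubic fourfold $X$ with an involution $\phi_i$ are
as follows.
\begin{enumerate}
\item The involution $\phi_1$ is anti-symplectic, and
\[A(X)_{prim}\cong E_6(2),\qquad T(X)\cong U^2\oplus D_4^3.\]
Planes in $X$ generate $A(X)$, and their differences generate $A(X)_{prim}$.
\item The involution $\phi_2$ is symplectic, and
\[A(X)_{prim}\cong E_8(2),\qquad T(X)\cong A_2\oplus U^2\oplus E_8(2).\]
Smooth cubic scrolls in $X$ generate $A(X)$, and their differences generate
$A(X)_{prim}$.
\item The involution $\phi_3$ is anti-symplectic, and
\[A(X)_{prim}\cong M,\qquad T(X)\cong U\oplus A_1\oplus A_1(-1)\oplus E_8(2).\]
Planes in $X$ generate a sublattice of index $2$ in $A(X)$, and their
differences generate a sublattice of index $2$ in $A(X)_{prim}$.
\end{enumerate}
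\end{theorem}

\begin{remark}
The lattice constructed in \cite[\S5]{Mar} is obtained from $M_0$ by adjoining
$\frac12(e_1-e_2+e_3-\dots+e_9)+\frac14\delta$, so it equals our $M$. The
index of $M_0\cong D_9(2)\oplus\langle24\rangle$ in $M$ is $4$, as in that
construction; the value $2$ in the statement of \cite[Theorem 1.1]{Mar} is a
slip. Lemma \ref{uniqueM} gives the sense in which $M$ is unique.
\end{remark}

Case (1) is due to Laza, Pearlstein and Zhang \cite{LPZ}, who study the
discriminant group of the lattice spanned by $27$ planes in order to prove that
it is saturated. In case (2), Laza and Zheng \cite{LZ} obtain $E_8(2)$ through
the Leech lattice. Marquand \cite{Mar} then deduces the existence of scrolls
from a criterion for six-nodal hyperplane sections, and restricts their
intersection numbers by means of the image of the period map. Case (3) is also
due to Marquand. There saturation is proved by inverting Gram matrices and
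excluding nine kinds of overlattice, using restrictions on the periods of
smooth cubics.

Our proof differs in two places. First, $\phi_i$ deforms to a product of $i$
transpositions of the coordinates of the Fermat cubic. From this we read off,
for all $i$ at once, that $A(X)_{prim}=R(2)$ with $R$ integral of rank $4+2i$
and of odd determinant (Proposition \ref{key}). The index of a sublattice of
full rank can then be seen from its determinant. Second, for $\phi_2$ we find a
family of lines in $X$ parametrised by a del Pezzo surface of degree one, minus
a point. Its $240$ exceptional curves sweep out scrolls that are visibly
smooth. Their classes depend linearly on the curves, so the self-intersection
of a scroll determines all their intersection numbers.

Several ingredients are borrowed. The planes are those of \cite{LPZ} and
\cite{Mar}, and the sublattice $M_0$ comes from \cite{Mar}. Our scrolls span
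the $120$ hyperplanes found in \cite[\S4]{Mar}; the link between these and del
Pezzo surfaces is noted in \cite[Appendix B]{Mar}, but is not used in the proof
there. The decomposition of the cohomology of a Fermat variety into characters
is classical (see \cite{Shi}, and \cite{Loo} for the integral structure). So is
the cylinder map for the lines meeting a given line (see \cite{Voi,Shen}).

\subsection*{Structure of the paper}
In \S\ref{prelim} we fix notation and carry out the computation on the Fermat
cubic. In \S\ref{anti} we describe the planes for $\phi_1$ and $\phi_3$, and
find $A(X)$ for $\phi_1$. In \S\ref{sympl} we construct the scrolls and find
$A(X)$ for $\phi_2$. In \S\ref{lattices} we find $A(X)$ for $\phi_3$, and then
the three transcendental lattices. Appendix \ref{app} states the lattice theory
that we quote.

\section{Preliminaries}\label{prelim}

We list the standard facts that we need in \S\ref{cohomology}, and put the
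equation of $X$ in normal form in \S\ref{equations}. The main step of the proof
is in \S\ref{arithmetic}.

\subsection{The cohomology of a cubic fourfold}\label{cohomology}
Let $X=V(f)$ be a smooth cubic fourfold, and let $\eta$ be the square of the
hyperplane class, so that $\eta^2=3$. The lattice $H^4(X,\bZ)$ is unimodular,
$A(X)$ is positive definite, and
\[L:=\eta^\perp\cong E_8^2\oplus U^2\oplus A_2\]
\cite[\S2.1]{Has}. We use the same symbol for a surface in $X$ and for its
class. A plane has square $3$ and a smooth cubic scroll has square $7$
\cite[\S4.1]{Has}. Two distinct planes have product $0$, $1$ or $-1$, according
as they are disjoint, meet in a point, or meet in a line \cite{Voi}. Note that
\begin{equation}\label{index3}
\bZ\eta\oplus A(X)_{prim}=\{v\in A(X): v\cdot\eta\equiv0 \bmod 3\}.
\end{equation}
This sublattice has index $1$ or $3$ in $A(X)$, and the index is $3$ if $X$
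contains a plane.

Let $J$ be the Jacobian ring of $f$, and let $\Omega$ be the contraction of the
volume form of $\bC^6$ with the Euler vector field. By Griffiths \cite{Gri},
for $k=0,1,2$ the map $G\mapsto\Res(G\Omega/f^{k+2})$ sends the forms of degree
$3k$ onto the step $F^{3-k}$ of the Hodge filtration of $L\otimes\bC$, and
induces an isomorphism $J_{3k}\cong H^{3-k,1+k}_{prim}(X)$. Thus
\begin{equation}\label{griffiths}
L\otimes\bC\cong J_0\oplus J_3\oplus J_6 .
\end{equation}
A linear map $\gamma$ with $f\circ\gamma=f$ acts on the right-hand side by
$G\mapsto\det(\gamma)\,G\circ\gamma$.

\subsection{Involutions: equations}\label{equations}
An involution of $X$ preserves the hyperplane class, so it lifts to a linear
involution $\phi$ of $\bC^6$. Replacing $\phi$ by $-\phi$ if necessary, we may
assume $f\circ\phi=f$. Choose coordinates $x=(x_0,\dots,x_{5-i})$ and
$y=(y_1,\dots,y_i)$ in which $\phi(x,y)=(x,-y)$. Then
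\[f=g(x)+q(x,y),\]
where $g$ is cubic, and $q$ is linear in $x$ and quadratic in $y$.

\begin{lemma}\label{smooth}
Let $y\neq0$.
\begin{enumerate}
\item The linear form $q(\cdot,y)$ is not zero.
\item If $x\ne0$ and $y$ lies in the kernel of the quadratic form $q(x,\cdot)$,
then the linear forms $dg_x$ and $q(\cdot,y)$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, all partial derivatives of $f$ vanish at $(0,y)$. If
$a\,dg_x+b\,q(\cdot,y)=0$ in (2), they all vanish at $(\sqrt a\,x,\sqrt b\,y)$,
so $a=b=0$.
\end{proof}

By (1), the $6-i$ quadrics $\partial q/\partial x_j$ have no common zero in
$\bP^{i-1}$. Hence $i\in\{1,2,3\}$, and $\phi$ is the involution $\phi_i$. By
\eqref{griffiths} it acts on $H^{3,1}(X)$ as $\det\phi=(-1)^i$. So $\phi_2$ is
symplectic, while $\phi_1$ and $\phi_3$ are anti-symplectic.

\subsection{Involutions: arithmetic}\label{arithmetic}
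To treat the three types together, put
\[\sigma=(-1)^i\phi^*,\qquad S=\{v\in L:\sigma v=-v\}.\]
Under \eqref{griffiths}, $\sigma$ acts by $G\mapsto G\circ\phi$. It is the
identity on $H^{3,1}(X)$, so $S$ is orthogonal to $H^{3,1}(X)$. Therefore
$S\subset A(X)_{prim}$.

\begin{definition}\label{general}
The cubic $X$ with its involution is \textbf{general} if $A(X)_{prim}=S$.
\end{definition}

The $\phi$-invariant forms defining smooth cubics make up a Zariski open subset
$B$ of a vector space. Since $B$ is connected, parallel transport identifies
the triples $(H^4(X,\bZ),\eta,\sigma)$ for all $f\in B$. The next lemma serves
only to justify the word ``general''.

\begin{lemma}
A very general $f\in B$ defines a general cubic.
\end{lemma}
\begin{proof}
If $A(X)_{prim}\neq S$, applying $1+\sigma$ gives a class
$0\ne v\in A(X)_{prim}$ with $\sigma v=v$. Over a small ball in $B$, the locus
where $v$ has type $(2,2)$ is the zero set of the holomorphic function
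$f\mapsto v\cdot\Res(\Omega/f^2)$. There are countably many $v$, so it suffices
to show that this function is not identically zero. If it were, differentiation
would give $v\cdot\Res(G\Omega/f^3)=0$ for every invariant cubic $G$. But $v$
is a $\sigma$-invariant element of $F^2$, so it is itself such a residue. Then
$v^2=0$, contradicting the definiteness of $A(X)$.
\end{proof}

\begin{proposition}\label{key}
We have $S=R(2)$, where $R$ is an integral lattice of rank $4+2i$ and of odd
determinant.
\end{proposition}
\begin{proof}
We may check this on any one member of $B$, in any coordinates. We take
$f=z_0^3+\dots+z_5^3$ and let $\phi$ be a product of $i$ disjoint
transpositions of the $z_j$. This map preserves $f$ and has the eigenvalue $-1$
with multiplicity $i$, as required.

Here $J=\bC[z]/(z_0^2,\dots,z_5^2)$. So \eqref{griffiths} has the basis
$z_I=\prod_{j\in I}z_j$, where $I\subset\{0,\dots,5\}$ has $0$, $3$ or $6$
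elements, and $\sigma z_I=z_{\phi I}$. Among the twenty sets with three
elements, $\phi$ fixes $8$, $4$, $0$ for $i=1,2,3$. Hence there are $6$, $8$,
$10$ orbits $\{I,\phi I\}$ of length two; that is, there are $4+2i$.

The group $\mu_3^6$ of diagonal symmetries of $f$ acts on $z_I$ by the
character
\[\chi_I(\zeta)=\prod_{j\in I}\zeta_j^{-1}\prod_{j\notin I}\zeta_j .\]
These characters are distinct, and $\chi_I^{-1}=\chi_{I^c}$, where $I^c$ is the
complement of $I$. Let $\omega$ be a primitive cube root of unity. The
projections onto the eigenspaces are defined over the principal ideal domain
$\calO=\bZ[\omega,\frac13]$. So $L\otimes\calO$ has a basis $(v_I)$ with $v_I$
proportional to $z_I$. We can choose it so that $\sigma v_I=v_{\phi I}$; this
is automatic if $\phi I=I$, and otherwise we choose one vector per orbit.

Extend the intersection form $\calO$-bilinearly. It is invariant under
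$\mu_3^6$, so $v_I\cdot v_{I'}=0$ unless $I'=I^c$. Since $\det L=3$ is a unit
of $\calO$, each $v_I\cdot v_{I^c}$ is a unit.

As $\calO$ is flat over $\bZ$, the module $S\otimes\calO$ is the kernel of
$1+\sigma$ on $L\otimes\calO$. It therefore has a basis consisting of one
vector $v_I-v_{\phi I}$ for each orbit of length two. The product
\[(v_I-v_{\phi I})\cdot(v_{I'}-v_{\phi I'})=2\,v_I\cdot(v_{I'}-v_{\phi I'})\]
is twice a unit if $I^c\in\{I',\phi I'\}$, and is zero otherwise. Taking
complements permutes the orbits of length two, so half of this Gram matrix is
invertible over $\calO$. The same then holds for half the Gram matrix of a
$\bZ$-basis of $S$. Its entries lie in $\calO\cap\frac12\bZ=\bZ$. Its
determinant is an integer that is a unit in $\calO$, so it is odd.
\end{proof}

\begin{corollary}\label{saturated}
If $i=1$, any sublattice of $S$ isometric to $E_6(2)$ equals $S$. If $i=2$, the
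same holds for $E_8(2)$.
\end{corollary}
\begin{proof}
After halving the form, we have $E_6$ or $E_8$ inside the integral lattice $R$
of the same rank. The square of the index divides $\det E_6=3$ or $\det E_8=1$.
\end{proof}

From now on $X$ is general, so that $A(X)_{prim}=S$.

\section{Planes and the anti-symplectic involutions}\label{anti}

In this section we write down the planes of \cite{LPZ} and \cite{Mar} and
compute their intersection numbers. For $\phi_1$ this already determines
$A(X)$.

\subsection{The involution $\phi_1$}

\begin{proposition}\label{case1}
For $\phi_1$ we have $S\cong E_6(2)$. Planes generate $A(X)$, and their
differences generate $S$.
\end{proposition}
\begin{proof}
Here $q=l(x)y_1^2$, and $Z=V(g,l)\subset\bP^4$ is a smooth cubic surface by
Lemma \ref{smooth}. Each line $\ell\subset Z$ spans, with the point $\{x=0\}$,
a plane $\Pi_\ell\subset X$. The product $\Pi_\ell\cdot\Pi_{\ell'}$ is $3$,
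$-1$ or $1$, according as $\ell$ and $\ell'$ are equal, incident or skew. In
each case
\[\Pi_\ell\cdot\Pi_{\ell'}=1-2\,\ell\cdot\ell'.\]
The lines generate $\Pic Z$, so $K_Z^\perp\cong E_6(-1)$ has a basis of classes
$\sum n_\ell\,\ell$ with $\sum n_\ell=0$. The corresponding classes
$\sum n_\ell\Pi_\ell$ lie in $S$ and span a copy of $E_6(2)$. By Corollary
\ref{saturated} they generate $S$. Finally $A(X)=S+\bZ\Pi_\ell$, because
$\Pi_\ell\cdot\eta=1$.
\end{proof}

\subsection{The involution $\phi_3$}
Now $X$ contains the plane $P=\{x=0\}$. Let $\Delta(x)$ be the determinant of
the ternary quadratic form $q(x,\cdot)$; it is a cubic form in $x$.

\begin{lemma}\label{nine}
The forms $g$ and $\Delta$ have exactly nine common zeros $p_1,\dots,p_9$ in
$\bP^2$, and each $q(p_j,\cdot)$ has rank $2$.
\end{lemma}
\begin{proof}
Let $p$ be a common zero, and let $y\neq0$ be any vector in the kernel of
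$q(p,\cdot)$. The linear forms $dg_p$ and $q(\cdot,y)$ vanish at $p$ and are
independent by Lemma \ref{smooth}. So if $p,\tau$ is a basis of $\ker dg_p$,
then $q(\tau,y)\ne0$. Thus the quadratic form $q(\tau,\cdot)$ has no nontrivial
zero on the kernel of $q(p,\cdot)$, and this kernel must have dimension one.
Diagonalising $q(p,\cdot)$ shows that $d\Delta_p(\tau)$ is a nonzero multiple
of $q(\tau,y)$. Hence $dg_p$ and $d\Delta_p$ are independent at every common
zero, and B\'ezout's theorem applies.
\end{proof}

Write $q(p_j,\cdot)=m_j^+m_j^-$ with independent linear forms $m_j^\pm$. Since
$f(\lambda p_j,y)=\lambda\,m_j^+(y)\,m_j^-(y)$, the $3$-space spanned by $P$
and $p_j$ cuts $X$ in $P$ and the two planes
$F_j^\pm=\{[\lambda p_j:y]:m_j^\pm(y)=0\}$. Therefore
\begin{equation}\label{triple}
\eta=P+F_j^++F_j^- .
\end{equation}

\begin{proposition}\label{planes3}
Put $e_j=\frac12(F_j^+-F_j^-)\in S\otimes\bQ$ and $\delta=\eta-3P\in S$.
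\begin{enumerate}
\item The classes $e_1,\dots,e_9,\delta$ are orthogonal, with $e_j^2=2$ and
$\delta^2=24$.
\item We have $F_j^\pm-P=\frac12\delta\pm e_j$.
\item The class $\frac12\delta$ is not integral.
\end{enumerate}
\end{proposition}
\begin{proof}
The three planes in \eqref{triple} meet pairwise in lines. This gives $e_j^2=2$
and $e_j\cdot P=0$, while $e_j\cdot\eta=0$ and $\delta^2=3-6+27=24$.

Let $j\ne k$. The conics $q(p_j,\cdot)$ and $q(p_k,\cdot)$ in $P$ share no
line. Otherwise, complete $p_j,p_k$ to a basis of $\bC^3$ by a vector $p$; a
zero of $q(p,\cdot)$ on the common line would contradict Lemma
\ref{smooth}(1). Since $F_j^\pm$ and $F_k^\pm$ can meet only inside $P$, they
meet in exactly one point, for all four choices of sign. So $e_j\cdot e_k=0$,
which proves (1). Part (2) follows from \eqref{triple}.

The plane $P$ lies on every member of $B$, so parallel transport preserves
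$\delta$, and we may check (3) on the Fermat cubic. There
$P=V(z_0+z_1,\,z_2+z_3,\,z_4+z_5)$. The Fermat cubic also contains the plane
$P'=V(z_0+\omega z_1,\,z_2+\omega z_3,\,z_4+\omega z_5)$, which is disjoint
from $P$. Hence $\delta\cdot P'=1$.
\end{proof}

\section{Scrolls and the symplectic involution}\label{sympl}

In this section $\phi=\phi_2$, and we prove the following statement.

\begin{theorem}\label{case2}
The cubic $X$ contains $240$ smooth cubic scrolls $W_\alpha$, indexed by the
roots $\alpha$ of $E_8$, such that $\alpha\mapsto W_\alpha-\eta$ extends to an
isometry $E_8(2)\cong S$. These scrolls generate $A(X)=\bZ\eta\oplus S$, and
their differences generate $S$.
\end{theorem}

\subsection{A del Pezzo surface of lines}
First, $X$ contains no plane $\Pi$. Otherwise $3(\Pi+\phi^*\Pi)-2\eta$ would be
a $\sigma$-invariant element of $S$, and hence zero. But its product with $\Pi$
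is not divisible by $3$.

Write $q=l_0y_1^2+2l_1y_1y_2+l_2y_2^2$. A common zero of $g,l_0,l_1,l_2$ in
$\bP^3$ would span, with the line $\{x=0\}$, a plane in $X$. So
$V(l_0,l_1,l_2)\subset\bP^3$ is a single point, at which $g$ does not vanish.
We may therefore assume that
\[f=g(x_0,x_1,x_2,x_3)+x_0y_1^2+2x_1y_1y_2+x_2y_2^2,\qquad g(0,0,0,1)\neq0.\]
Give $s,t,z,w$ the weights $1,1,2,3$, and define
\[\Sigma=\{w^2+g(s^2,st,t^2,z)=0\}\subset\bP(1,1,2,3).\]

\begin{lemma}
The surface $\Sigma$ is a smooth del Pezzo surface of degree $1$, with
anticanonical bundle $\calO_\Sigma(1)$.
\end{lemma}
\begin{proof}
Since $g(0,0,0,1)\ne0$, the surface avoids both singular points of
$\bP(1,1,2,3)$. At a singular point of $\Sigma$ we would have $w=0$, and hence
$(s,t)\neq(0,0)$. Put $x=(s^2,st,t^2,z)$ and $y=(t,-s)$. Then $dg_x$ would
vanish on the tangent space at $x$ to the cone $x_0x_2=x_1^2$. This space is
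the kernel of $t^2x_0-2stx_1+s^2x_2=q(\cdot,y)$. As $y$ lies in the kernel of
$q(x,\cdot)=(sy_1+ty_2)^2$, this contradicts Lemma \ref{smooth}(2). So $\Sigma$
is smooth, and adjunction gives the remaining claims.
\end{proof}

Let $K$ be the canonical class of $\Sigma$. Classically,
$H_2(\Sigma,\bZ)=\Pic\Sigma=\bZ K\oplus K^\perp$ with $K^\perp\cong E_8(-1)$.
Moreover, for each of the $240$ roots $\alpha\in K^\perp$ there is a unique
$(-1)$-curve $C_\alpha$ of class $\alpha-K$ \cite[Chapter 8]{Dol}.

Let $\Sigma^\circ$ be the complement of the single point of $\Sigma$ where
$s=t=0$. To $p=[s:t:z:w]\in\Sigma^\circ$ we attach the line
\[\ell_p=\{[\lambda s^2:\lambda st:\lambda t^2:\lambda z:y_1:y_2]\ :\
sy_1+ty_2=\lambda w\}\subset\bP^5 .\]
It does not depend on the representative of $p$. It lies in $X$, because on it
\[f=\lambda^3g(s^2,st,t^2,z)+\lambda(sy_1+ty_2)^2
=\lambda^3\bigl(g(s^2,st,t^2,z)+w^2\bigr)=0.\]
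These lines form a $\bP^1$-bundle over $\Sigma^\circ$ that maps to $X$. Taking
the preimage of a cycle in this bundle and pushing it forward defines the
cylinder homomorphism
\[c:\Pic\Sigma=H_2(\Sigma^\circ,\bZ)\longrightarrow H_4(X,\bZ)=H^4(X,\bZ).\]
Here we used that removing a point from a real $4$-manifold does not change
$H_2$.

\subsection{The cubic scrolls}

\begin{lemma}\label{scrolls}
For each root $\alpha$, the class $c(C_\alpha)$ is represented by a smooth
cubic scroll $W_\alpha\subset X$, and $W_\alpha+W_{-\alpha}=2\eta$.
\end{lemma}
\begin{proof}
No nonzero linear form in $s,t$ vanishes on $C_\alpha$, since otherwise
$-K-C_\alpha=-\alpha$ would be a nonzero effective class of degree $0$. As
$-K\cdot C_\alpha=1$, it follows that $s,t$ are homogeneous coordinates on
$C_\alpha\cong\bP^1$. So $C_\alpha$ lies in $\Sigma^\circ$ and has equations
$z=z_\alpha(s,t)$, $w=w_\alpha(s,t)$, for binary forms of degrees $2$ and $3$.
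Choose linear forms $m,a,b$ in $x_0,x_1,x_2$ with
\[z_\alpha=m(s^2,st,t^2),\qquad
w_\alpha=s\,a(s^2,st,t^2)+t\,b(s^2,st,t^2).\]
For $p\in C_\alpha$, the line $\ell_p$ consists of the points of the hyperplane
$x_3=m$ at which every column of
\[\begin{pmatrix}x_0&x_1&b-y_2\\ x_1&x_2&y_1-a\end{pmatrix}\]
is a multiple of $(s,t)$. The five forms $x_0,x_1,x_2,b-y_2,y_1-a$ are
coordinates on this hyperplane. So the locus where the matrix has rank one is
the standard smooth cubic scroll, and the lines $\ell_p$ are its rulings, each
occurring once. We call this scroll $W_\alpha$.

The divisor $\{z=z_\alpha\}\in|-2K|$ is the sum of $C_\alpha$ and the curve
$\{z=z_\alpha,\ w=-w_\alpha\}$. The latter has class $-\alpha-K$, so it is
$C_{-\alpha}$. In particular $w_\alpha\ne0$, and so the scrolls $W_\alpha$ and
$W_{-\alpha}$ are distinct. Both lie on the irreducible quadric threefold
$\{x_3=m,\ x_0x_2=x_1^2\}$. This quadric contains planes, so it is not
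contained in $X$. It therefore cuts $X$ in a surface of degree $6$ and class
$2\eta$, which must be $W_\alpha+W_{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{case2}]
Lemma \ref{scrolls} gives $c(-2K)=2\eta$. Hence $c(-K)=\eta$ and
$c(\alpha)=W_\alpha-\eta$. This class lies in $S$ and has square $7-6+3=4$. So
the symmetric bilinear form
\[\beta(\alpha,\alpha')=c(\alpha)\cdot c(\alpha')+2\,\alpha\cdot\alpha'\]
on $K^\perp$ satisfies $\beta(\alpha,\alpha)=0$ for every root $\alpha$.

We claim that $\beta=0$. Any two simple roots are the ends of a path
$\alpha_1,\dots,\alpha_k$ in the Dynkin diagram, and
$\alpha=\alpha_1+\dots+\alpha_k$ is a root. By induction on $k\geq2$, the
equation $\beta(\alpha,\alpha)=0$ reduces to $2\beta(\alpha_1,\alpha_k)=0$.
This proves the claim.

Thus $c$ maps $K^\perp$ bijectively onto a copy of $E_8(2)$ in $S$, which is
all of $S$ by Corollary \ref{saturated}. The determinant $3\cdot2^8$ of
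$\bZ\eta\oplus S$ is not divisible by $9$, so $A(X)=\bZ\eta\oplus S$ by
\eqref{index3}. Finally, for every root $\alpha$ there is a root $\alpha'$ such
that $\alpha+\alpha'$ is a root, and then
$c(\alpha)=W_{\alpha+\alpha'}-W_{\alpha'}$. So differences of scrolls generate
$S$. Since $\eta=W_\alpha-c(\alpha)$, the scrolls generate $A(X)$.
\end{proof}

\section{The lattice $A(X)$ for $\phi_3$, and the lattices $T(X)$}
\label{lattices}

We now complete the proof of Theorem \ref{main}. In \S\ref{latticeM} we combine
Propositions \ref{key} and \ref{planes3} to identify the remaining algebraic
lattice. In \S\ref{transc} we pass to orthogonal complements.

\subsection{The lattice $M$}\label{latticeM}

\begin{lemma}\label{uniqueM}
Up to the isometry $\delta\mapsto-\delta$ of $M_0$, the lattice $M$ of
\eqref{defM} is the only overlattice $M'\supset M_0$ such that $M'(\frac12)$ is
integral of odd determinant and $\frac12\delta\notin M'$. Moreover $[M:M_0]=4$,
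$\det M=3\cdot2^{10}$, and $M$ contains a vector of square $6$.
\end{lemma}
\begin{proof}
We halve the form throughout. Then $M_0$ becomes $D_9\oplus\langle12\rangle$,
of determinant $48$. So an integral overlattice $M'$ has odd determinant
exactly when it has index $4$, and the determinant is then $3$.

The $2$-part of the discriminant group of $D_9\oplus\langle12\rangle$ is
$\bZ/4\oplus\bZ/4$, with generators $\epsilon=\frac12\sum e_j$ and
$\frac14\delta$. A subgroup of order $4$ avoids $\frac12\delta$ exactly when it
meets the second factor trivially, that is, when it is generated by some
$\epsilon+\frac n4\delta$. This vector has square $(9+3n^2)/4$, so the
overlattice is integral exactly when $n\equiv\pm1 \bmod 4$. For $n=1$ we obtain
$M$, and the vector has square $3$ in the halved form.
\end{proof}

\begin{proposition}\label{case3}
For $\phi_3$ we have $S\cong M$. The nineteen planes $P,F_j^\pm$ generate a
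sublattice of index $2$ in $A(X)$, and their differences generate a sublattice
$N$ of index $2$ in $S$.
\end{proposition}
\begin{proof}
By Proposition \ref{planes3}, $N$ is generated by the vectors
$\frac12\delta\pm e_j$. So $N=M_0+\bZ(\frac12\delta+e_1)$ contains $M_0$ with
index $2$. By Propositions \ref{key} and \ref{planes3}(3), $S$ is an
overlattice of $M_0$ that satisfies the conditions of Lemma \ref{uniqueM}.
Hence $S\cong M$ and $[S:N]=4/2=2$. Since $P\cdot\eta=1$, the group $A(X)$ is
the direct sum of $\bZ P$ and $S$, and the planes generate $\bZ P+N$.
\end{proof}

\begin{remark}
Every plane $\Pi\subset X$ has its class in $\bZ P+N$. Indeed, the projection
of $\Pi$ to $S\otimes\bQ$ has square $3-\frac13=\frac83$. On the other hand, a
class of $A(X)$ outside $\bZ P+N$ has all nine $e_j$-coordinates in
$\frac12+\bZ$, so its projection has square at least $\frac92$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{transc}
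The action on $H^{3,1}(X)$ was found in \S\ref{equations}. The statements about
algebraic lattices are Proposition \ref{case1}, Theorem \ref{case2} and
Proposition \ref{case3}. It remains to identify $T=T(X)$.

Put $r=4+2i$. The lattice $T$ is the orthogonal complement of $S$ in $L$, so it
is even of signature $(20-r,2)$. By Proposition \ref{key}, the $2$-part of the
discriminant group $A_S$ is $\frac12S/S\cong(\bZ/2)^r$. Since $\det L$ is odd,
Lemma \ref{glue}(1) identifies it with the $2$-part of $A_T$, on which
\[q_T(v/2)=-v^2/4\in\bQ/2\bZ\qquad(v\in S).\]
These values are all integers when $S$ is $E_6(2)$ or $E_8(2)$. They are not
all integers when $S\cong M$, because $M$ has a vector of square $6$.

\emph{The cases $i=1,3$.} Here $\det S=3\cdot2^r$ and $X$ contains a plane, so
$\det A(X)=2^r$ by \eqref{index3}. As $H^4(X,\bZ)$ is unimodular, Lemma
\ref{glue}(1) gives $|A_T|=2^r$. Hence $A_T\cong(\bZ/2)^r$.

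For $i=1$, the lattices $T$ and $U^2\oplus D_4^3$ both have signature $(14,2)$,
discriminant group $(\bZ/2)^6$, and an integer-valued discriminant form. For
$i=3$, the lattices $T$ and $U\oplus A_1\oplus A_1(-1)\oplus E_8(2)$ both have
signature $(10,2)$, discriminant group $(\bZ/2)^{10}$, and a discriminant form
that is not integer-valued. In each case the two lattices are isometric by
Theorem \ref{nikulin}(2).

\emph{The case $i=2$.} Here $\det S=2^8$, so by Lemma \ref{glue}(2) the odd
part of $q_T$ is $q_L=q_{A_2}$. The $2$-part is $-q_{E_8(2)}$, which equals
$q_{E_8(2)}$ because its values lie in $\bZ/2\bZ$. So $T$ and
$A_2\oplus U^2\oplus E_8(2)$ have the same signature $(12,2)$ and the same
discriminant form, on a group with $8$ generators. They are isometric by
Theorem \ref{nikulin}(1). \qed

\appendix
\section{Background on Lattices}\label{app}

\subsection{Conventions}
All lattices are nondegenerate. The root lattices $A_n,D_n,E_n$ are positive
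definite, $U$ is the hyperbolic plane, and $N(a)$ is $N$ with its form
multiplied by $a$. An overlattice of $N$ is a lattice $N'$ containing $N$ with
finite index; then $\det N=[N':N]^2\det N'$. The discriminant group $A_N=N^*/N$
of an integral lattice has order $|\det N|$. If $N$ is even, it carries the
discriminant form $q_N(v)=v^2\in\bQ/2\bZ$.

\subsection{Orthogonal complements}
The following facts are standard; see \cite[\S\S1.5--1.7]{Nik}.

\begin{lemma}\label{glue}
Let $N$ be a primitive sublattice of an integral lattice $\Lambda$, and let $p$
be a prime.
\begin{enumerate}
\item If $p\nmid\det\Lambda$, the $p$-parts of $A_N$ and $A_{N^\perp}$ are
isomorphic. If $\Lambda$ is even, the isomorphism takes $q_N$ to
$-q_{N^\perp}$.
\item If $p\nmid\det N$ and $\Lambda$ is even, the $p$-parts of $q_{N^\perp}$
and $q_\Lambda$ are isomorphic.
\end{enumerate}
\end{lemma}

\subsection{Uniqueness of indefinite lattices}

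\begin{theorem}[{\cite[Corollary 1.13.3 and Theorem 3.6.2]{Nik}}]
\label{nikulin}
Let $N$ be an even indefinite lattice.
\begin{enumerate}
\item If $A_N$ can be generated by $\operatorname{rank}N-2$ elements, then $N$
is determined up to isometry by its signature and by $q_N$.
\item If $A_N\cong(\bZ/2)^a$, then $N$ is determined up to isometry by its
signature, by $a$, and by whether $q_N$ takes only integer values.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{BGM}

\bibitem[BG]{BG} S.~Billi and A.~Grossi, \emph{Non-symplectic automorphisms of
prime order of O'Grady's tenfolds and cubic fourfolds}, arXiv:2405.05932.

\bibitem[BGM]{BGM} S.~Billi, A.~Grossi and L.~Marquand, \emph{Cubic fourfolds
with a symplectic automorphism of prime order}, arXiv:2501.03869.

\bibitem[Dol]{Dol} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern
View}, Cambridge University Press, 2012.

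\bibitem[GL]{GL} V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{Automorphisms of
prime order of smooth cubic $n$-folds}, Arch. Math. \textbf{97} (2011), 25--37.

\bibitem[Gri]{Gri} P.~Griffiths, \emph{On the periods of certain rational
integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[Has]{Has} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math.
\textbf{120} (2000), 1--23.

\bibitem[Loo]{Loo} E.~Looijenga, \emph{Fermat varieties and the periods of some
hypersurfaces}, arXiv:1005.1733.

\bibitem[LPZ]{LPZ} R.~Laza, G.~Pearlstein and Z.~Zhang, \emph{On the moduli
space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math.
\textbf{340} (2018), 684--722.

\bibitem[LZ]{LZ} R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic
fourfolds}, Math. Z. \textbf{300} (2022), 1455--1507.

\bibitem[Mar]{Mar} L.~Marquand, \emph{Cubic fourfolds with an involution},
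Trans. Amer. Math. Soc. \textbf{376} (2023). References are to the preprint
arXiv:2202.13213.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and
some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[She]{Shen} M.~Shen, \emph{Surfaces with involution and Prym
constructions}, arXiv:1209.5457.

\bibitem[Shi]{Shi} T.~Shioda, \emph{The Hodge conjecture for Fermat varieties},
Math. Ann. \textbf{245} (1979), 175--184.

\bibitem[Voi]{Voi} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques
de $\bP^5$}, Invent. Math. \textbf{86} (1986), 577--601.

\end{thebibliography}
\end{document}
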